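\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\lra{\longrightarrow}
\def\iso{\cong}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\m{\mathfrak{m}}
\def\one{\mathbf{1}}
\def\op{\mathrm{o}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Azumaya algebras and the cokernel of $J$}
\author{Claude}
\date{Autonomous unpublished manuscript}

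\begin{abstract}
We show that, away from the prime $2$, the Brauer group of the
Spanier--Whitehead dual of a sphere is the cokernel of the
$J$-homomorphism, and we compute it for the dual of any $2$-connected
finite suspension with torsion-free homology. The proof rests on a
sharpening of Nishida's nilpotence theorem: an element of odd order in a
positive stable stem is annihilated by some faithful finite spectrum if
and only if its $e$-invariant vanishes. We also show that, at an odd
prime, $\alpha_1$ and its unit multiples are the only elements of positive
degree which act non-trivially on every non-trivial finite spectrum.
\end{abstract}

\maketitle

\section*{Introduction}

Baker, Richter and Szymik~\cite{BRS} attached a Brauer group $\Br(R)$ to
every commutative $S$-algebra~$R$. A basic question about this invariant
is how much it knows beyond the classical arithmetic of~$\pi_*R$.

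For connective $R$ the answer is that it knows nothing more. To\"en~\cite{To}
and Antieau and Gepner~\cite{AG} showed that Azumaya algebras are then
\'etale locally trivial, so that $\Br(R)$ depends only on $\pi_0R$. In
particular $\Br(S)=0$. In the non-connective case, computations have been
made for $K$-theory, for topological modular forms and for Lubin--Tate
spectra~\cite{GL,AMS,HL,Mor}. Here we consider the non-connective algebras
closest to the sphere spectrum, the duals $DX_+=F(X_+,S)$ of finite
complexes. We prove that for all $j\geq1$
\[
\Br(DS^{j+2}_+)[1/2]\;\iso\;\coker\bigl(J\colon\pi_jO\lra\pi_jS\bigr)[1/2].
\]
These Brauer groups therefore contain all of the odd torsion in the stable
stems apart from the image of~$J$. For $j\geq5$ the right hand side is also
the odd part of the group $\Theta_j/bP_{j+1}$ of exotic spheres modulo
boundaries of parallelizable manifolds.

The computation reduces to a question about finite spectra. Say that $B$
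\emph{annihilates} a map $f$ if $B\wedge f$ is null. Some power of any
$\theta\in\pi_jS$ with $j>0$ is zero, by Nishida's theorem, and $\theta^2$
is annihilated by the cofibre of $\theta$. We ask when $\theta$ itself is
annihilated by a finite spectrum which is faithful in the sense
of~\cite{BRS}. For $\theta$ of odd order, this happens exactly when the
$e$-invariant of $\theta$ vanishes. More generally, every map of finite
spectra which has odd order and Adams--Novikov filtration at least~$2$ is
annihilated by a finite spectrum with non-zero, torsion-free homology.

The classical model for the first result is Serre's theorem that every
torsion class in $H^3(X;\Z)$ comes from a bundle of matrix
algebras~\cite{Gr}. Bundles of Azumaya $S$-algebras belong to the twisted
parametrized homotopy theory of Douglas~\cite{Do}, and we find that the
analogue of Serre's theorem holds for the cokernel of $J$ and fails for its
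image. Hopkins and Lurie~\cite{HL} met a similar phenomenon over
Lubin--Tate spectra, where only the square of the maximal ideal contributes
to the Brauer group. For the second result, the closest earlier work is the
nilpotence theorem~\cite{DHS,HS} and Burklund's construction of
multiplications on quotients by powers of an ideal~\cite{Bu}. The method of
cutting finite spectra out of smash powers by idempotents is due to Jeff
Smith; see~\cite[appendix~C]{Ra2}. Our choice of idempotents is guided by
the hook representations of Berele and Regev~\cite{BR}.

In Section~\ref{sec:duals} we embed $\Br(DX_+)$ in a group of spherical
fibrations when $X$ is a suspension. Section~\ref{sec:idem} contains the
algebra we need, and in Section~\ref{sec:Koszul} we use it to build Koszul
complexes out of spectra and to prove the annihilation theorem. The
$e$-invariant is shown to be an obstruction in Section~\ref{sec:e}, and the
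Brauer groups are determined in Section~\ref{sec:Brauer}. In
Section~\ref{sec:weak} we drop the faithfulness condition. At the prime~$2$
we obtain an upper bound for the Brauer groups, which we show to be sharp
only in a few low degrees.

\section{Azumaya algebras over duals of suspensions}\label{sec:duals}

Following~\cite{BRS}, an $R$-algebra $A$ is \emph{Azumaya} if it is
dualizable and faithful as an $R$-module and
$A\wedge_RA^\op\lra F_R(A,A)$ is an equivalence. The group $\Br(R)$ is
formed from these algebras by declaring $F_R(M,M)$ to be trivial whenever
$M$ is dualizable and faithful. By the thick subcategory
theorem~\cite[theorem~7]{HS}, a finite spectrum is faithful if and only if
its rational homology is non-zero.

Throughout, $Y$ is a simply connected pointed finite complex with
torsion-free homology, $X=\Sigma Y$ and $R=DX_+$. We also write $Y$ for the
suspension spectrum of~$Y$. A local system of spectra on $X$ is a module
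over $T=\Sigma^\infty_+\Omega X$, and by James's theorem $T$ is the free
associative algebra on~$Y$. So a local system is a spectrum $V$, its fibre,
together with a map
\[
\sigma\colon Y\wedge V\lra V.
\]
The constant system $\one$ has $\sigma=0$. It is compact and its
endomorphism algebra is~$R$. We may therefore identify $R$-modules,
compatibly with smash products, with the localizing subcategory generated
by~$\one$. The dualizable $R$-modules correspond to the thick subcategory
generated by~$\one$.

\begin{defn}
A local system $V$ is \emph{unipotent} if its fibre is finite and some
iterate $\sigma^N\colon Y^{\wedge N}\wedge V\lra V$ is null.
\end{defn}

\begin{lem}\label{lem:unip}
The dualizable $R$-modules are precisely the unipotent local systems.
\end{lem}
\begin{proof}
Since $\sigma$ is natural, the unipotent systems form a thick subcategory,
and it contains~$\one$.

For the converse, let $T'$ be the fibre of the augmentation $T\lra S$. This
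is a bimodule which is equivalent to $Y\wedge T$ as a right module. For any
local system $V$ with finite fibre there is a cofibre sequence
\[
T'\wedge_TV\lra V\lra S\wedge_TV.
\]
The first map is $\sigma$ on fibres, and the last term is constant with
finite fibre. In particular $T'\wedge_T(-)$ preserves the thick subcategory
generated by~$\one$. Applying this functor repeatedly to the first map
gives a tower
\[
\cdots\lra V_2\lra V_1\lra V_0=V
\]
whose successive cofibres lie in that thick subcategory. On fibres,
$V_{i+N}\lra V_i$ is $Y^{\wedge i}\wedge\sigma^N$.

Every $T$-module $V$ is the cofibre of a map
$T\wedge Y\wedge V\lra T\wedge V$ of induced modules. Hence a composite of
two maps of $T$-modules, each of which is null on fibres, is null. If
$\sigma^N$ is null, it follows that $V_{2N}\lra V$ is null. So $V$ is a
retract of its cofibre.
\end{proof}

Unipotence can be tested with the nilpotence theorem. If $V$ has finite
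fibre, then $\sigma$ is adjoint to an element $a$ in $\pi_0$ of the ring
spectrum
\[
F(V,V)\wedge\bigvee_{N\geq0}(DY)^{\wedge N},
\]
and $a^N$ is adjoint to $\sigma^N$. Since $Y$ is connected and $V$ is
finite, $\sigma^N$ is zero in homology with any field coefficients for large
$N$. In particular $a^N$ is a torsion element for large~$N$.

\begin{lem}\label{lem:tf}
A local system whose fibre is finite with torsion-free homology is
unipotent.
\end{lem}
\begin{proof}
The $MU$-homology of the above ring spectrum is torsion-free, so some power
of $a$ has trivial Hurewicz image. Therefore $a$ is nilpotent
by~\cite[theorem~1(i)]{DHS}.
\end{proof}

\begin{lem}\label{lem:End}
Let $V$ be a local system whose fibre is finite and faithful. If the local
system $F(V,V)$ is unipotent, then so is $V$.
\end{lem}
\begin{proof}
As a power of $a$ is torsion, it suffices to prove that $a$ is nilpotent at
each prime~$p$. By~\cite[theorem~3(i)]{HS} this can be checked in
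$K(n)$-homology for $0\leq n\leq\infty$, and the cases $n=0,\infty$ were
noted above.

Suppose that $0<n<\infty$. Let $E$ be a Lubin--Tate spectrum of height $n$
with finite residue field. Let $\m=(p,u_1,\dots,u_{n-1})$ be its maximal
ideal and $K=E/\m$. The Hopf algebra $H=E_*T$ is the tensor algebra on the
free module $E_*Y$. It acts on $\pi_*(Z\wedge V)$, naturally in the
$E$-module~$Z$. Call a simple $H$-module \emph{trivial} if $E_*Y$ acts on it
by zero.

We claim that $K_*V$ has a trivial composition factor. Suppose not. The
modules $Z_i=E/(p^i,u_1^i,\dots,u_{n-1}^i)$ are built from finitely many
copies of $K$, so $\pi_*(Z_i\wedge V)$ has no trivial factor either. These
groups are finite in each degree and their limit is $E_*V$. By compactness,
the kernel of $E_*V\lra\pi_*(Z_i\wedge V)$ lies in $\m E_*V$ for large~$i$.
Hence $E_*V/\m E_*V$ has no trivial factor. On the other hand, the image $M$
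of $E_*V$ in $E_*V\otimes\Q$ is non-zero, and $E_*Y$ acts nilpotently on it.
The non-zero quotient $M/\m M$ gives a contradiction.

So there are submodules $V'\subset V''\subset K_*V$ with $V''/V'$ trivial.
Now $K_*F(V,V)=\End_{K_*}(K_*V)$, with $H$ acting by conjugation, and this
module has
\[
\Hom_{K_*}(V''/V',K_*V)\iso K_*V
\]
as a subquotient, up to a shift in degree. Since $F(V,V)$ is unipotent,
$E_*Y$ acts nilpotently on $K_*V$. This says that $a$ is nilpotent in
$K(n)$-homology.
\end{proof}

Let $\xi\in[Y,BGL_1S]$ be a stable spherical fibration of virtual
dimension~$0$. We write $Y^\xi$ for its Thom spectrum. The inclusion of the
bottom cell sits in a cofibre sequence
\[
F_\xi\xrightarrow{\;g_\xi\;}S\lra Y^\xi.
\]
Both $Y^\xi$ and $F_\xi$ have torsion-free homology, and $F_\xi$ has a cell
structure with cells in positive dimensions only. If $Y=S^{j+1}$, then $\xi$
corresponds to an element $\theta\in\pi_jS$ and $g_\xi=\pm\theta$.

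\begin{prop}\label{prop:embed}
There is an injective homomorphism $c\colon\Br(R)\lra[Y,BGL_1S]$ with the
following properties.
\begin{enumerate}
\item If $\xi$ lies in the image of $c$, then $g_\xi$ is annihilated by a
faithful finite spectrum.
\item If $g_\xi$ is annihilated by a finite spectrum with non-zero,
torsion-free homology, then $\xi$ lies in the image of $c$.
\end{enumerate}
\end{prop}
\begin{proof}
We use two facts from~\cite{AG}. The module category of an Azumaya algebra
is invertible, and every invertible compactly generated stable
$\infty$-category is equivalent to the category of spectra, because
$\Br(S)=0$. Thus the space of such categories is $B\Pic(S)$.

An Azumaya $R$-algebra $A$ is a local system of Azumaya $S$-algebras. Their
right module categories form a family over $X$, which is classified by an
element
\[
c(A)\in[X,B\Pic(S)]\iso[Y,BGL_1S].
\]
This construction takes smash products to sums and vanishes on the algebras
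$F_R(M,M)$, so it defines a homomorphism $c$.

Suppose that $c(A)=0$. The free module of rank one is then an ordinary local
system $V$ with $F(V,V)\simeq A$. Its fibre is a compact generator of the
category of spectra, so it is finite and faithful. By Lemmas~\ref{lem:unip}
and~\ref{lem:End}, $V$ is a dualizable $R$-module. It is faithful over $R$
because a local system with trivial fibre is trivial. Hence $[A]=0$, and $c$
is injective.

The family classified by $\xi$ is glued from two trivial families over the
cones on $Y$ by smashing with $\xi$. A section with fibre $B$ is therefore a
based trivialization of $\xi\wedge B$ over $Y$. Since $Y$ is connected, this
is the same as a map $Y^\xi\wedge B\lra B$ which is the identity on the
bottom cell. Such a map exists if and only if $B$ annihilates~$g_\xi$.

If $\xi=c(A)$, the free module of rank one is a section whose fibre is
finite and faithful. This proves~(1).

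For~(2), choose a section whose fibre $B$ is finite with non-zero,
torsion-free homology. Its endomorphisms form a local system of algebras $A$
with fibre $F(B,B)$. By Lemmas~\ref{lem:unip} and~\ref{lem:tf}, $A$ is a
dualizable $R$-module. The other two Azumaya conditions can be checked on
the fibre, where they hold. The section generates each category in the
family, so $c(A)=\xi$.
\end{proof}

\section{Some idempotents for symmetric groups}\label{sec:idem}

Fix an odd prime $p$ and an integer $r\geq1$. Let $\lambda$ be the partition
whose Young diagram has $r$ columns, of heights
\[
h_i=1+(p-1)(r-i)\qquad(1\leq i\leq r).
\]
Its first row has length $r$. Let $k=|\lambda|$, and let $\lambda^+$ be
obtained from $\lambda$ by adding a box to the first row.

We recall some standard facts, for which see~\cite{JK,OV}. The \emph{content}
of the box in row $a$ and column $b$ is $b-a$. The Jucys--Murphy elements
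\[
J_m=\sum_{i<m}(i\;m)\in\Z[\Sigma_m]
\]
commute with each other, and $J_m$ commutes with $\Sigma_{m-1}$. A simple
$\Q[\Sigma_m]$-module has a basis of joint eigenvectors indexed by standard
tableaux, and the eigenvalue of $J_l$ is the content of the box
containing~$l$. Let $\varepsilon\in\Q[\Sigma_k]$ be the central idempotent
belonging to $\lambda$.

A box can be added to $\lambda$ at the end of the first row, where it has
content $r$. It can also be added at the foot of the $i$-th column, where it
has content
\[
c_i=i-h_i-1=r-2-p(r-i).
\]
As $p$ is odd, each $r-c_i$ is a $p$-local unit. We set
\[
\pi=\prod_{i=1}^r\frac{J_{k+1}-c_i}{r-c_i}\in\Z_{(p)}[\Sigma_{k+1}].
\]

\begin{lem}\label{lem:idem}
\hfill
\begin{enumerate}
\item The element $\varepsilon$ lies in $\Z_{(p)}[\Sigma_k]$.
\item The element $\pi\varepsilon$ is idempotent. Rationally it projects onto
the $\lambda$-isotypical part of the $\lambda^+$-isotypical part of a
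$\Sigma_{k+1}$-module.
\item Let $v\neq0$ be an element of an $\F_p[\Sigma_{k+2}]$-module such that
$\varepsilon v=v$, $J_{k+1}v=tv$ and $J_{k+2}v=(t+1)v$. Then
$t\equiv r\pmod p$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The hook lengths in the first row are $h_i+r-i=1+p(r-i)$. This set of
numbers is closed under subtracting $p$ whenever the result is
non-negative. Therefore $\lambda$ is a $p$-core, that is, none of its hook
lengths is divisible by $p$. The product of all hook lengths is a common
denominator for the coefficients of $\varepsilon$.

(2) This follows from the description of the eigenvalues of $J_{k+1}$.

(3) Consider the pairs $(c,c')$ of contents of two boxes which can be added
to $\lambda$ one after the other. Suppose that $(t,t+1)$ is congruent to none
of them modulo~$p$. For each pair, choose one of $J_{k+1}-c$ and
$J_{k+2}-c'$ which acts on $v$ by a non-zero scalar. The product of the
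chosen elements with $\varepsilon$ vanishes in $\Q[\Sigma_{k+2}]$, hence in
$\Z_{(p)}[\Sigma_{k+2}]$. This is a contradiction, so
$(t,t+1)\equiv(c,c')$ for some pair.

If $t\not\equiv r$, then the first box lies at the foot of some column $i$
and $c\equiv r-2$. The second box cannot lie immediately to its right,
because column $i+1$ has height less than $h_i$. So the second box lies
immediately below the first, or else it can be added to $\lambda$ itself.
Thus $c'$ is congruent to $r-3$, $r-2$ or $r$. As $p$ is odd, none of these
is congruent to $t+1\equiv r-1$.
\end{proof}

Let $M$ be the free $\Z/2$-graded $\Z_{(p)}$-module on an even generator
$u_0$ and odd generators $u_1,\dots,u_r$. The symmetric groups act on the
tensor powers of $M$ with the usual signs. Put $N=\varepsilon M^{\otimes k}$.

\begin{prop}\label{prop:alg}
The module $N$ is non-zero, and the map
\[
\varphi\colon N\lra\pi(N\otimes M);\quad b\longmapsto\pi(b\otimes u_0)
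\]
is an isomorphism.
\end{prop}
\begin{proof}
Both sides are finitely generated and free. It suffices to show that they
have the same positive rank and that $\varphi$ is injective modulo~$p$.

Let $U$ be the rational vector space spanned by $u_1,\dots,u_r$. For a
partition $\nu$, let $m_\nu$ be the multiplicity of the corresponding simple
module in $U^{\otimes|\nu|}$. Since $U$ is odd, $m_\nu\neq0$ if and only if
$\nu_1\leq r$. By Pieri's rule, the multiplicity of a partition $\kappa$ in
$M^{\otimes|\kappa|}\otimes\Q$ is the sum of the $m_\nu$ over all $\nu$ with
\[
\kappa_1\geq\nu_1\geq\kappa_2\geq\nu_2\geq\cdots.
\]
The partitions $\lambda$ and $\lambda^+$ differ only in their first parts,
which are $r$ and $r+1$. So they have the same multiplicity, and it is
positive because $m_\lambda>0$. The restriction of the simple module
$\lambda^+$ contains $\lambda$ exactly once. By Lemma~\ref{lem:idem}(2) the
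two ranks agree.

Now work modulo $p$. For $1\leq i\leq r$, let $\partial_i$ be the odd
endomorphism of $M$ which sends $u_i$ to $u_0$ and the other generators to
zero. Extend it to the tensor powers as a graded derivation. It commutes
with the symmetric groups, and
$\partial_i(b\otimes u_0)=\partial_i(b)\otimes u_0$. If
$b\in M^{\otimes m}$ is a combination of monomials each having exactly $t$
factors $u_0$, then
\begin{equation}\label{eqn:JM}
J_{m+1}(b\otimes u_0)=t\,b\otimes u_0
   +(-1)^{m-t-1}\sum_{i=1}^r\partial_i(b)\otimes u_i.
\end{equation}
The first term comes from transposing the last factor with another $u_0$,
and the second from transposing it with an odd generator.

The kernel of $\varphi$ is graded by the number of factors $u_0$, and it is
stable under the $\partial_i$. Suppose that it is non-zero, and choose a
non-zero homogeneous element $b$ in it for which this number $t$ is maximal.
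Each $\partial_i$ raises $t$, so $\partial_ib=0$ for all~$i$. Applying
\eqref{eqn:JM} to $b$ and to $b\otimes u_0$ shows that
$v=b\otimes u_0\otimes u_0$ satisfies the hypotheses of
Lemma~\ref{lem:idem}(3). Hence $t\equiv r$. But then
$\varphi(b)=\pi(b\otimes u_0)=b\otimes u_0\neq0$, a contradiction.
\end{proof}

\section{Koszul complexes of spectra}\label{sec:Koszul}

In algebra, a linear form $f$ on a finitely generated projective module acts
null-homotopically on its Koszul complex. The exterior powers needed to form
this complex are not available for spectra, but the idempotents of
Section~\ref{sec:idem} provide a substitute.

\begin{prop}\label{prop:Koszul}
Let $p$ be an odd prime. Let $W$ be a finite $p$-local spectrum whose
homology is torsion-free and concentrated in even degrees, and let
$f\colon W\lra S_{(p)}$ be zero in homology. Then $f$ is annihilated by a
finite $p$-local spectrum with non-zero, torsion-free homology.
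\end{prop}
\begin{proof}
Let $r$ be the rank of $H_*W$. We may assume that $r\geq1$. Let
$\iota\colon S_{(p)}\lra C$ be the cofibre of $f$. Then $H_*C$ is the module
$M$ of Section~\ref{sec:idem}, with $u_0=\iota_*(1)$.

The ring $\Z_{(p)}[\Sigma_k]$ acts on $C^{\wedge k}$ in the homotopy
category, where idempotents split. So $\varepsilon$ determines a retract $B$
of $C^{\wedge k}$ with $H_*B=N$. Similarly $\pi\varepsilon$ determines a
retract $B'$ of $B\wedge C$ with $H_*B'=\pi(N\otimes M)$. The composite
\[
B\xrightarrow{\;B\wedge\iota\;}B\wedge C\lra B'
\]
induces $\varphi$ in homology, so it is an equivalence by
Proposition~\ref{prop:alg}. Thus $B\wedge\iota$ is a split monomorphism, and
$B\wedge f$ is null.
\end{proof}

Let $I$ be the fibre of the unit $S\lra MU$. Recall that a map $Z\lra Z'$ has
\emph{Adams--Novikov filtration at least $2$} if it factors through
$I\wedge I\wedge Z'$.

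\begin{thm}\label{thm:ann}
Let $g\colon Z\lra Z'$ be a map of Adams--Novikov filtration at least $2$.
\begin{enumerate}
\item If $Z$ and $Z'$ are finite $p$-local spectra and $p$ is odd, then $g$
is annihilated by a finite $p$-local spectrum with non-zero, torsion-free
homology.
\item If $Z$ and $Z'$ are finite spectra and $g$ has odd order, then $g$ is
annihilated by a finite spectrum with non-zero, torsion-free homology.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The spectrum $I$ has a cell structure with cells in positive odd
dimensions only. Hence the cells of $I\wedge I$ lie in positive even
dimensions. As $Z$ is finite, $g$ factors through $f\wedge Z'$, where
$f\colon W\lra S_{(p)}$ is the restriction of $I\wedge I\lra S$ to a finite
skeleton, localized at~$p$. This map is zero in homology for dimensional
reasons, and Proposition~\ref{prop:Koszul} applies.

(2) A finite $p$-local spectrum with torsion-free homology is the
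localization of a finite spectrum with torsion-free homology. To see this,
choose a cell structure whose attaching maps have trivial Hurewicz images.
Proceeding cell by cell, multiply each attaching map by an integer prime to
$p$ so that it is defined integrally. The Hurewicz image of the resulting map
is still trivial, as it lies in a torsion-free group.

For each prime $p$ dividing the order of $g$, part~(1) now gives a finite
spectrum $B_p$ with non-zero, torsion-free homology such that $B_p\wedge g$
vanishes $p$-locally. Let $B$ be the smash product of the $B_p$. The order of
$B\wedge g$ divides that of $g$ and is prime to it, so $B\wedge g$ is null.
\end{proof}

\section{The $e$-invariant}\label{sec:e}

Let $\xi$ be a spherical fibration over $Y$ as in Section~\ref{sec:duals}.
The unit $S\lra H\Q$ extends uniquely over $Y^\xi$, and the extension induces
a homomorphism
\[
\tau\colon MU_*(Y^\xi)\lra MU_*\otimes\Q.
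\]

\begin{defn}
The fibration $\xi$ is \emph{$e$-trivial} if $\tau$ takes values in $MU_*$.
\end{defn}

If $Y=S^{j+1}$ and $\xi$ corresponds to $\theta\in\pi_jS$, then
$MU_*(Y^\xi)$ has one generator $y$ besides the bottom cell. The class of
$\tau(y)$ in $MU_{j+1}\otimes\Q/\Z$ is the $e$-invariant of $\theta$ in
complex cobordism. By the Hattori--Stong theorem it vanishes if and only if
the complex $e$-invariant $e(\theta)$ of Adams~\cite{Ad} does.

\begin{lem}\label{lem:filt}
If $\xi$ is $e$-trivial, then $g_\xi$ has Adams--Novikov filtration at
least~$2$.
\end{lem}
\begin{proof}
The module $MU_*F_\xi$ is free, so the Adams--Novikov spectral sequence for
maps $F_\xi\lra S$ starts from $\Ext_{MU_*MU}(MU_*F_\xi,MU_*)$. The map
$g_\xi$ is rationally null, hence zero in $MU$-homology. Its class in
$\Ext^1$ is the extension of comodules
\[
0\lra MU_*\lra MU_*(Y^\xi)\lra MU_*(\Sigma F_\xi)\lra0,
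\]
and $\tau$ splits this extension.
\end{proof}

The converse of Theorem~\ref{thm:ann} comes from the fact that eigenvalues of
integral matrices are integral. It holds at all primes.

\begin{prop}\label{prop:obstruction}
If $g_\xi$ is annihilated by a faithful finite spectrum $B$, then $\xi$ is
$e$-trivial.
\end{prop}
\begin{proof}
Choose a map $\rho\colon Y^\xi\wedge B\lra B$ which is the identity on the
bottom cell. Let $y\in MU_*(Y^\xi)$ be homogeneous. If $y$ has odd degree,
then $\tau(y)=0$, so suppose that its degree is even. It acts on $MU_*B$ by
the $MU_*$-linear operator $b\mapsto\rho_*(y\otimes b)$.

Rationally we have $MU_*(Y^\xi)\otimes\Q=MU_*\otimes H_*(Y^\xi;\Q)$, and
$y-\tau(y)$ lies in $MU_*\otimes H_{>0}(Y^\xi;\Q)$. Its action on
\[
P=MU_*B\otimes\Q=MU_*\otimes H_*(B;\Q)
\]
strictly raises the degree in the second factor, so it is nilpotent. Since
$P\neq0$, there is a non-zero $v\in P$ with $yv=\tau(y)v$.

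The ring $MU_*$ is coherent, so $MU_*B$ is finitely generated. By the
Cayley--Hamilton theorem there is a monic polynomial $q$ over $MU_*$ such
that $q(y)$ acts as zero on $MU_*B$, and hence on $P$. Then
$q(\tau(y))v=0$. As $P$ is free over the domain $MU_*\otimes\Q$, we get
$q(\tau(y))=0$. Finally, $MU_*$ is a polynomial ring over $\Z$, so it is
integrally closed and $\tau(y)\in MU_*$.
\end{proof}

\begin{thm}\label{thm:stems}
Let $\theta\in\pi_jS$ have odd order, where $j>0$. The following conditions
are equivalent.
\begin{enumerate}
\item $e(\theta)=0$.
\item $\theta$ is annihilated by a faithful finite spectrum.
\item $\theta$ maps to zero in $\pi_*A$ for some Azumaya $S$-algebra $A$.
\item $\theta$ maps to zero in $\pi_*A$ for some finite ring spectrum $A$
with non-zero rational homology.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma~\ref{lem:filt} and Theorem~\ref{thm:ann} show that (1) implies (2), and
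Proposition~\ref{prop:obstruction} gives the converse. If $B$ is as in (2),
then $A=F(B,B)$ satisfies (3). Clearly (3) implies (4). If $A$ is as in (4),
then $A\wedge\theta$ is multiplication by the image of $\theta$, so $A$
annihilates~$\theta$.
\end{proof}

\section{The Brauer group of the dual of a suspension}\label{sec:Brauer}

We can now put the pieces together. Note that the group $[Y,BGL_1S]$ is
finite.

\begin{thm}\label{thm:main}
Let $Y$ be a simply connected finite complex with torsion-free homology, and
let $X=\Sigma Y$. Then $\Br(DX_+)$ is isomorphic to a subgroup of
$[Y,BGL_1S]$ which consists of $e$-trivial fibrations and contains every
$e$-trivial fibration of odd order.
\end{thm}
\begin{proof}
By Propositions~\ref{prop:embed} and~\ref{prop:obstruction}, the map $c$ is
injective and its image consists of $e$-trivial fibrations.

Suppose that $\xi$ is $e$-trivial and has odd order. The map $g_\xi$ has
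finite order, since the cells of $F_\xi$ have positive dimension. The
fibration $\xi$ is $2$-locally trivial, so $g_\xi$ is $2$-locally null and
its order is odd. By Lemma~\ref{lem:filt} and Theorem~\ref{thm:ann}(2), it is
annihilated by a finite spectrum with non-zero, torsion-free homology.
Therefore $\xi$ lies in the image of $c$ by Proposition~\ref{prop:embed}(2).
\end{proof}

\begin{cor}\label{cor:spheres}
For $j\geq1$, the group $\Br(DS^{j+2}_+)$ embeds in the kernel of the complex
$e$-invariant on $\pi_jS$, and
\[
\Br(DS^{j+2}_+)[1/2]\iso\coker\bigl(J\colon\pi_jO\lra\pi_jS\bigr)[1/2].
\]
For $j\geq5$ this group is isomorphic to $(\Theta_j/bP_{j+1})[1/2]$.
\end{cor}
\begin{proof}
Take $Y=S^{j+1}$ in Theorem~\ref{thm:main}. After inverting $2$, the group
$\pi_jS$ is the direct sum of the image of $J$ and the kernel of
$e$~\cite{Ad,Qu}. The map $\Theta_j/bP_{j+1}\lra\coker J$ is injective, and
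its cokernel has order at most~$2$~\cite{KM}.
\end{proof}

\begin{rem}
No non-trivial class in $\Br(DS^{j+2}_+)$ is split by an \'etale cover. The
kernel of $\pi_0DS^{j+2}_+\lra\Z$ is nilpotent, so
by~\cite[theorem~7.5.0.6]{HA} every \'etale cover has the form
$F(S^{j+2}_+,S')$ for an \'etale cover $S'$ of $S$. After this base change,
the family of module categories of $A$ is classified by the image of $c(A)$
in $\pi_jS'=\pi_jS\otimes\pi_0S'$. This image is non-zero by faithful
flatness.
\end{rem}

\begin{ex}
The element $\beta_1\in\pi_{10}S$ of order $3$ comes from an Azumaya algebra
over $DS^{12}_+$, whereas $\alpha_1\in\pi_3S$ does not come from one over
$DS^5_+$.

We can also settle the first few cases at the prime $2$. The cofibre of any
$\theta$ annihilates $\theta^2$. So $\eta^2$, $\eta^3$ and $\nu^2$ lie in the
image of $c$, by Proposition~\ref{prop:embed}(2). As $e(\eta)\neq0$ and the
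kernel of $e$ on $\pi_3S$ is generated by $\eta^3$, we find that
\[
\Br(DS^3_+)=0,\qquad
\Br(DS^4_+)\iso\Br(DS^5_+)\iso\Br(DS^8_+)\iso\Z/2.
\]
We do not know whether $\Br(DS^{j+2}_+)$ is always the whole kernel of $e$.
Our construction fails at the prime $2$ because the contents $r$ and $r-2$ of
Section~\ref{sec:idem} become congruent.
\end{ex}

\section{Annihilation by spectra which are not faithful}\label{sec:weak}

If faithfulness is omitted from the definition of an Azumaya algebra, one
obtains the weak Azumaya algebras of~\cite{BRS}. These include $F(B,B)$ for
every non-trivial finite spectrum~$B$. Torsion spectra can annihilate more of
the stable stems, and the Hopf invariant is then the only obstruction.

\begin{thm}\label{thm:weak}
Let $p$ be an odd prime and let $\theta\in\pi_jS_{(p)}$ with $j>0$. Then
$\theta$ is annihilated by some non-trivial finite $p$-local spectrum if and
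only if it is not a unit multiple of $\alpha_1$.
\end{thm}
\begin{proof}
Suppose that a non-trivial finite $p$-local spectrum $B$ annihilates
$\alpha_1$. Let $C$ be the cofibre of $\alpha_1$, and choose a retraction
$C\wedge B\lra B$. The top class $y\in H_{2p-2}(C;\F_p)$ then acts on
$H_*(B;\F_p)$. We may normalize $y$ so that the coaction of the dual Steenrod
algebra satisfies
\[
\psi(yb)=(1\otimes y+\xi_1\otimes1)\psi(b).
\]
Iterating gives
$\psi(y^{p^i}b)=(1\otimes y^{p^i}+\xi_1^{p^i}\otimes1)\psi(b)$. For large $i$
the operator $y^{p^i}$ vanishes for dimensional reasons, so
$(\xi_1^{p^i}\otimes1)\psi(b)=0$. This is impossible for $b\neq0$, because
$\psi$ is injective and $\xi_1$ is not a zero divisor.

Now suppose that $\theta$ is not a unit multiple of $\alpha_1$. If it has
Adams--Novikov filtration at least $2$, then Theorem~\ref{thm:ann}(1)
applies. Otherwise $j=2(p-1)m-1$ with $m\geq2$. Write $m=p^sm'$ with $m'$
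prime to $p$. By Novikov's computation of the $1$-line
\cite[theorem~5.2.6]{Ra1}, $\theta$ is detected in
$\Ext^1_{BP_*BP}(BP_*,BP_*)$ by a multiple of the cocycle
\[
z=\frac{(v_1+pt_1)^m-v_1^m}{p^{s+1}}
 =\sum_{i=1}^m\binom mi p^{\,i-s-1}v_1^{m-i}t_1^i.
\]
The coefficients are $p$-integral. The terms with $i<m$ are divisible by
$v_1$, and the last term is divisible by $p$ since $m\geq s+2$. So $z$ lies
in the invariant ideal $(p,v_1)$.

Let $V=V(1)$ be the Smith--Toda complex, so that
$BP\wedge V\simeq BP/(p,v_1)$. As $p$ is odd, this quotient is a $BP$-ring
spectrum. Therefore $p$ and $v_1$ kill the class of the identity in
$BP_*F(V,V)$, and $z$ maps to the zero cocycle with coefficients in
$BP_*F(V,V)$. It follows that $V\wedge\theta$ has Adams--Novikov filtration
at least $2$. By Theorem~\ref{thm:ann}(1) it is annihilated by a finite
$p$-local spectrum $B$ with non-zero, torsion-free homology. Then $B\wedge V$
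is non-trivial and annihilates~$\theta$.
\end{proof}

\end{document}
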